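\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem*{corr}{Correspondence formula}
\newtheorem*{glue}{Gluing formula}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}

\title{Real three dimensional tropical correspondence formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a tropical formula for the real Gromov--Witten invariants of $\C P^3$ in all genera. In each degree, their generating function is a finite signed sum over tropical curves in $\R^3$, each representing half of a real curve. Vertices carry Parker's trigonometric weights. The real structure enters only through an involution on the ends along which the curve was cut.

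The formula follows from a gluing formula for every $\C P^{2m-1}$ with $m\geq2$, which expresses real invariants, descendants included, in terms of complex relative invariants of the blowup along $\C P^{m-1}$. The class inserted along the exceptional divisor is classical: it has no corrections in either genus or degree.
\end{abstract}

\maketitle

\section{Introduction}

Write points of $\C P^3$ as $[z,w]$ with $z,w\in\C^2$, and take complex conjugation to be $[z,w]\mapsto[\bar w,\bar z]$. The hypersurface $|z|=|w|$ divides $\C P^3$ into two halves which conjugation exchanges. A real curve transverse to this hypersurface meets it in circles. Conjugation preserves some of these circles and exchanges the others in pairs. So the curve is determined by one of its halves, together with an involution on the set of boundary circles.

We turn this description into the following result.

\begin{corr}
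\[\sum_{g\geq0}(i\lambda)^{g-1}N^{\R}_{g,d}=\lambda^{-3d}\,W^{\R}_d\]
\end{corr}

Here $N^\R_{g,d}$ is the invariant of Georgieva and Zinger \cite{GZ1} counting real curves of genus $g$ and degree $d$ through $d$ conjugate pairs of points. The quantity $W^\R_d$ is a finite weighted count of tropical curves through $d$ points of $\R^3$, equipped with an involution on their ends in the direction $(1,1,0)$. A curve $\gamma$ is weighted using the function $F_\gamma$ from Parker's formula \cite{P} for complex invariants. In addition, an exchanged pair of ends of multiplicity $n$ gives a factor $n$, and a fixed end gives a factor $i$ or $0$ according as its multiplicity is odd or even.

The main step is not tropical, and works in higher dimensions too. Collapsing the circles $[e^{i\theta}z,e^{-i\theta}w]$ on the boundary of one half of $\C P^{2m-1}$ gives the blowup $Y$ of $\C P^{2m-1}$ along $\{z=0\}$. Let $D$ be the exceptional divisor.

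\begin{glue}
\[\sum_{g\geq0}(i\lambda)^{g-1}\langle f_1,\dots,f_l\rangle^\R_{g,d}
=\sum_{(\Sigma,\iota)}\frac{c_\iota}{r!}\,\lambda^{-\chi(\Sigma)}\langle f_1,\dots,f_l\mid\theta_\iota\rangle_\Sigma\]
\end{glue}

On the right are complex invariants of $Y$ relative to $D$. The curves have topological type $\Sigma$, and $\iota$ is an involution on their $r$ contact points. The class $\theta_\iota$ asks that points exchanged by $\iota$ be conjugate in $D$, and $c_\iota$ is an explicit constant. One would expect further terms from real curves close to the hypersurface, since $D$ contains many curves. We prove that there are none.

Tropical methods have been used to count real curves since \cite{Mi}. For $\C P^3$, the genus $0$ invariants are, up to sign, those of Welschinger \cite{W}, and they are computed by floor diagrams in \cite{BM} and by pencils of quadrics in \cite{BG}. In positive genus, the invariants are computed in \cite{GZ2} as sums of Hodge integrals over graphs, one genus at a time. We know of no earlier tropical formula for them.

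Our proof starts from that graph sum, and borrows several ideas. Curves with boundary were described by relative maps in \cite{LS}. Sums over crosscaps and exchanged pairs occur in the real topological vertex \cite{BFM,KPW} and in the real theory of local curves \cite{GI}; there the divisor along which one cuts contains no compact curves. We remove the curves in $D$ by a polynomiality argument in the spirit of \cite{MOOP}, using a triangular system of descendants like the one in \cite{HLR}.

We treat only projective spaces, and only conjugate pairs of marked points. Because our tropical count is signed, it does not by itself show that an invariant is nonzero.

Section \ref{statement} makes both formulae precise, and section \ref{examples} checks them against known invariants. The proofs are in section \ref{proofs}.

\section{Correspondence formula}\label{statement}

\subsection{Real and relative invariants}

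Fix $m\geq2$. Let $\PP=\C P^{2m-1}$, with coordinates $[z,w]$ for $z,w\in\C^m$, conjugation $[z,w]\mapsto[\bar w,\bar z]$, and hyperplane class $H$. An insertion $f$ is a polynomial in $H$ and $\psi$. Write
\[\langle f_1,\dots,f_l\rangle^\R_{g,d}\]
for the invariant of \cite{GZ1} counting connected real curves of genus $g$ and degree $d>0$ with $l$ conjugate pairs of marked points, with the insertions placed at the first point of each pair. Its overall sign is a convention, which we fix in Theorem \ref{GZ}. For $m=2$, the number $N^\R_{g,d}$ has $d$ insertions equal to $H^3$.

Let $L=\{w=0\}$ and $\bar L=\{z=0\}$. The blowup $Y$ of $\PP$ along $\bar L$ is a $\C P^m$-bundle over $L$, with exceptional divisor $D=L\times\bar L$. Let $a$ and $b$ be the hyperplane classes of the two factors of $D$. They are the restrictions of $H-D$ and $H$.

A \emph{type} $\Sigma$ is the discrete data of a possibly disconnected curve in $Y$ relative to $D$. Each connected component $v$ has a genus $g_v$ and a nonzero class $\beta_v$. The $l$ labeled marked points and $r$ labeled contact points are distributed among the components, and the contact point $e$ has order $\mu_e>0$. Set
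\[-\chi(\Sigma)=r+\sum_v(2g_v-2),\qquad
\deg\Sigma=(2H-D)\cdot\sum_v\beta_v=2\kappa+\sum_e\mu_e,\]
where $\kappa\geq0$ is the degree of the curve over $L$. For $\theta\in H^*(D^r)$, write $\langle f_1,\dots,f_l\mid\theta\rangle_\Sigma$ for the relative invariant \cite{Li}, integrated over the product of the moduli stacks of the components. Let $a_e,b_e$ be the classes $a,b$ on the $e$th factor of $D^r$.

\begin{defn}
A \emph{fold} of $\Sigma$ is an involution $\iota$ of the contact points which preserves their orders and fixes only points of odd order. Its \emph{double} is the graph with two vertices $v^\pm$ for each component $v$, and an edge from $v(e)^+$ to $v(\iota e)^-$ for each contact point $e$. Here $v(e)$ is the component containing $e$.
\end{defn}

Put $\delta(x,y)=(x^m-y^m)/(x-y)$. To a fold we attach
\begin{equation}\label{theta}
\theta_\iota=\prod_{e=1}^r\delta(a_e,-b_{\iota e}),\qquad
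c_\iota=\prod_{\iota e=e}i\,(-1)^{m(\mu_e+1)/2}\prod_{e<\iota e}(-1)^{m(\mu_e+1)}\mu_e .
\end{equation}
Up to sign, $\theta_\iota$ is Poincar\'e dual to the set of configurations in which the points $e$ and $\iota e$ are related by the conjugation $([z],[w])\mapsto([\bar w],[\bar z])$ of $D$.

\begin{thm}\label{gluing}
Suppose that each $f_j$ is divisible by $H^m$. Then
\[\sum_{g\geq0}(i\lambda)^{g-1}\langle f_1,\dots,f_l\rangle^\R_{g,d}
=\sum_{(\Sigma,\iota)}\frac{c_\iota}{r!}\,\lambda^{-\chi(\Sigma)}\langle f_1,\dots,f_l\mid\theta_\iota\rangle_\Sigma ,\]
where the sum is over types of degree $d$ and folds with connected double.
\end{thm}

For $m=2$, equation (\ref{theta}) simplifies to
\begin{equation}\label{theta3}
\theta_\iota=\prod_e(a_e-b_{\iota e}),\qquad c_\iota=i^{\#\{e:\ \iota e=e\}}\prod_{e<\iota e}\mu_e .
\end{equation}

\subsection{Tropical curves}

Now take $m=2$. We use the terminology of \cite[section 2]{P}. A connected tropical curve $\gamma$ in $\R^3$ has a cone $P_\gamma$ of deformations preserving its combinatorial type. It is \emph{general} if $\dim P_\gamma$ is its number of ends and the positions of the ends determine the deformation. A general curve has a weight $F_\gamma$. When $\gamma$ is trivalent and its edge equations are independent, $F_\gamma$ is the lattice index of those equations times a factor for each vertex. This factor is $\lambda$ at a vertex carrying an end of derivative $0$. At any other vertex it is $(2/n)\sin(n\lambda/2)$, where $n$ is the divisibility of the wedge product of two of the edge derivatives. The weights of the remaining general curves are given by the recursion in \cite[section 2]{P}.

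\begin{defn}
A \emph{half curve} of degree $d$ is a disjoint union $\gamma$ of general tropical curves with the following ends:
\begin{itemize}
\item $d$ labeled ends of derivative $0$;
\item some number $r$ of labeled \emph{cut ends}, of derivatives $\mu_e(1,1,0)$ with $\mu_e>0$;
\item $2d$ unlabeled ends, each of derivative $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ or $(-1,-1,-1)$.
\end{itemize}
\end{defn}

Define folds of $\gamma$ and their doubles as before, with cut ends in place of contact points. Let $P_\gamma$ and $F_\gamma$ be the products over the components, and let $\Aut\gamma$ be the group of automorphisms fixing the labeled ends.

The functions $x_1-x_2$ and $x_3$ are constant along a cut end $e$. Call their values $u_e$ and $v_e$. For a subset $A$ of the cut ends, define
\[ev_{\iota,A}:P_\gamma\longrightarrow\R^{3d}\times\R^r\]
by recording the positions of the $d$ ends of derivative $0$, the number $u_e$ for each $e\notin A$, and the number $v_{\iota e}$ for each $e\in A$. This is an integral affine map between spaces of equal dimension, so $|\det ev_{\iota,A}|$ is defined. For each $r$, choose a generic point $y_r\in\R^{3d+r}$, and set
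\begin{equation}\label{W}
W^\R_d=\sum_{(\gamma,\iota,A)}(-1)^{|A|}\,\frac{c_\iota}{r!}\,\frac{|\det ev_{\iota,A}|}{|\Aut\gamma|}\,F_\gamma .
\end{equation}
The sum is over half curves of degree $d$, folds with connected double, and subsets $A$ such that $ev_{\iota,A}(\gamma)=y_r$. It is finite.

\begin{thm}\label{correspondence}
For every $d>0$,
\[\sum_{g\geq0}(i\lambda)^{g-1}N^{\R}_{g,d}=\lambda^{-3d}\,W^{\R}_d .\]
In particular, $W^\R_d$ does not depend on the points $y_r$.
\end{thm}

Niu and Zinger \cite{NZ} express the $N^\R_{g,d}$ in terms of integers $E_{g,d}$, the signed counts of real curves for a generic almost complex structure. In those terms, Theorem \ref{correspondence} reads
\[\lambda^{-d}W^\R_d=\sum_g i^{g-1}E_{g,d}\,\bigl(2\sin(\lambda/2)\bigr)^{g-1+2d}.\]
So one tropical count gives these integers in every genus at once.

\section{Calculation of examples}\label{examples}

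This section takes $m=2$. It illustrates the formulae, and is not used in the proofs.

A half curve of degree $1$ which contributes to (\ref{W}) is a tropical line with ends $(1,1,0)$, $(0,0,1)$ and $(-1,-1,-1)$, and one end of derivative $0$. The fold fixes the cut end. The line lies in a level set of $x_1-x_2$, so the point constraint already determines $u$, and the cut end must belong to $A$. There is one solution. It has determinant $1$ and $F_\gamma=2\lambda\sin(\lambda/2)$. Hence $W^\R_1=-2i\lambda\sin(\lambda/2)$, and
\[\sum_g(i\lambda)^gN^\R_{g,1}=\frac{\sin(\lambda/2)}{\lambda/2},\qquad
N^\R_{0,1}=1,\quad N^\R_{2,1}=\frac1{24},\quad N^\R_{4,1}=\frac1{1920}.\]

For real curves of genus $0$ or $1$, all components of $\Sigma$ are rational, and in low degree we can evaluate Theorem \ref{gluing} classically. A rational component with $\kappa=0$ lies in a plane containing $\bar L$. For dimension reasons, it contributes only if it is a line through one of the points. A component with $\kappa=1$ has the form
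\[x\longmapsto[x\,c(x),\,c(x),\,p_1(x),\,p_2(x)],\qquad c(x)=\prod_e(x-x_e)^{\mu_e}.\]
If it passes through $2+\sum\mu_e$ general points, Lagrange interpolation determines $p_1$ and $p_2$ from the $x_e$. On the resulting family $\prod a_e$ has degree $1$, and
\[b=0\ \text{ for }\mu=(1),\qquad b=2a\ \text{ for }\mu=(3),\qquad b_1=a_2,\ b_2=a_1\ \text{ for }\mu=(1,1).\]

In degree $3$ and genus $0$, only conics with $\mu=(1)$ contribute. They give $(i\lambda)^{-1}N^\R_{0,3}=i\lambda^{-1}$, so $N^\R_{0,3}=-1$.

In degree $4$ and genus $1$, only twisted cubics with $\mu=(1,1)$ contribute. There are two folds, and
\[N^\R_{1,4}=\frac12\int\Bigl(i^2(a_1-b_1)(a_2-b_2)+(a_1-b_2)(a_2-b_1)\Bigr)=-1 .\]

In degree $5$ and genus $0$ there are three contributions, each with one fixed contact point.
\begin{itemize}
\item Quartics with $\mu=(3)$ give $\int(a-b)=-1$.
\item A twisted cubic through four points may be paired with a line through the fifth. This gives $5\int(a_1-b_1)b_2=-5$.
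\item Twisted cubics through all five points and meeting $\bar L$ have $\kappa=2$. One of them passes through a given point of $\bar L$, and two are tangent at a point of $\bar L$ to a given plane containing $\bar L$. This gives $\int(a-b)=1$.
\end{itemize}
Therefore $N^\R_{0,5}=i^2(-1-5+1)=5$. All these values agree with \cite{GZ2,NZ}.

\section{Proof using localization}\label{proofs}

\subsection{The real graph sum}

An $m$-dimensional torus acts on $\PP$ with opposite weights on $z_j$ and $w_j$, and its compact form commutes with conjugation. The fixed points are $p_j\in L$ and $\bar p_j\in\bar L$ for $1\leq j\leq m$. Let $\alpha_p$ be the restriction of $H$ to a fixed point $p$, with $\alpha_{p_j}=\alpha_j$ and $\alpha_{\bar p_j}=-\alpha_j$. The tangent weights at $p$ are the differences $\alpha_p-\alpha_{p'}$.

Call an insertion \emph{admissible} if it lies in $\mathbb Q[\alpha,H,\psi]$ and is divisible by the class $\prod_j(H+\alpha_j)$ of $L$. An admissible insertion vanishes on $\bar L$, and its pullback to $Y$ vanishes on $D$. Each insertion in Theorem \ref{gluing} has an admissible lift.

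Recall the factors in the complex localization formula \cite{GP}. An edge of degree $n$ from $p$ to $p'$ has weight $\omega=(\alpha_p-\alpha_{p'})/n$ at $p$, and contributes
\[E(p,p',n)=\frac{(-1)^n}{n\,(n!)^2\omega^{2n}}\prod_{p''\neq p,p'}\ \prod_{s=0}^n\frac1{\alpha_p-\alpha_{p''}-s\omega}.\]
A vertex $v$ of genus $g_v$ at $p$, with $l_v$ marked points, contributes
\[V_v=e(T_p)^{\val v-1}\int_{\overline{\mathcal M}_{g_v,\val v+l_v}}
\frac{e(\mathbb E^*\otimes T_p)\prod_{\text{marks}}f(\alpha_p,\psi)}{\prod_{\text{flags}}(\omega-\psi)} .\]
For unstable vertices of genus $0$, this means $\omega$ if there is one flag, $f(\alpha_p,-\omega)$ if there is one flag and one mark, and $e(T_p)/(\omega+\omega')$ if there are two flags.

We record a torus-fixed real curve by its vertices in $L$. A \emph{half graph} $\Gamma$ has vertices at the points $p_j$, which carry genera and the $l$ marks. It has edges of three kinds.
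\begin{itemize}
\item An \emph{inner edge} of degree $n$ joins vertices at $p_j\neq p_k$. Its factor is $E(p_j,p_k,n)$.
\item A \emph{cross edge} of degree $n$ joins vertices at $p_j$ and $p_k$, where $j=k$ and loops are allowed. It represents a cover of the line $p_j\bar p_k$ together with the conjugate cover. Both flags have weight $(\alpha_j+\alpha_k)/n$, and its factor is $-E(p_j,\bar p_k,n)$.
\item A \emph{cap} of odd degree $n$ has a single flag, at a vertex at $p_j$. It represents a real cover of the line $p_j\bar p_j$. The flag has weight $\omega=2\alpha_j/n$, and the factor is $-iE^\R(j,n)$, where
\[E^\R(j,n)=\frac{(-1)^{(n-1)/2}}{n\,n!\,\omega^n}\prod_{h\neq j}\ \prod_{s=0}^{(n-1)/2}\frac1{(\alpha_j-s\omega)^2-\alpha_h^2}.\]
\end{itemize}
The \emph{double} of $\Gamma$ is the ordinary localization graph of the whole curve. Its degree $d$ counts inner and cross edges twice, and caps once. Let $w(\Gamma)$ be the product of all vertex and edge factors, multiplied by
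\[Q^d\,\lambda^{\sum_v(2g_v-2+\val v)}/|\Aut\Gamma| .\]
Automorphisms are allowed to reverse loops.

The following is the only fact we use about real invariants. It is the localization theorem of \cite[Theorem 4.6]{GZ2}. To put it in this form, choose from each conjugate pair of vertices the one in $L$, and absorb the signs depending on genus into the powers of $i$.

\begin{thm}[Georgieva--Zinger]\label{GZ}
For admissible insertions, the equivariant real invariants satisfy
\[F^\R:=\sum_{g,\,d>0}(i\lambda)^{g-1}Q^d\langle f_1,\dots,f_l\rangle^\R_{g,d}=\sum_\Gamma w(\Gamma),\]
where the sum is over half graphs with connected double. Being equivariant integrals over compact moduli spaces, these invariants are polynomials in $\alpha$.
\end{thm}

The other connected half graphs compute complex invariants of $\PP$. Put $f^\dagger(H,\psi)=-f(-H,-\psi)$.

\begin{claim}\label{doublet}
The sum of $w(\Gamma)$ over connected half graphs of positive degree with disconnected double is
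\[F^\C:=\frac12\sum_{g,\,d>0}\lambda^{2g-2}Q^{2d}\langle f_1+f_1^\dagger,\dots,f_l+f_l^\dagger\rangle^{\PP}_{g,d}.\]
\end{claim}

\begin{proof}
Choosing one of the two components of the double gives an ordinary connected localization graph, and every such graph arises in this way. The choice moves some vertices from $p_j$ to $\bar p_j$. It moves both ends of an inner edge or neither, and exactly one end of each cross edge.

Moving a vertex negates all the weights in $V_v$. As $\dim\PP$ is odd, homogeneity shows that the factor at $p_j$ with insertions $f$ is $(-1)^{\val v}$ times the factor at $\bar p_j$ with insertions $f^\dagger$. The product of these signs cancels the signs on the cross edges. The factors $E$ have even degree, so they are unchanged. The claim now follows from \cite{GP}.
\end{proof}

\subsection{The relative graph sum}

Substitute $\alpha_j=t+\epsilon_j$. The circle with parameter $t$ fixes $D$ pointwise. We work over the field $\mathbb K=\C(\epsilon)((t^{-1}))$, and call a series in $\lambda$ and $Q$ \emph{polynomial} if its coefficients lie in $\C(\epsilon)[t]$.

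A \emph{label} is a triple $x=(j,k,n)$, which stands for contact of order $n_x=n$ at $(p_j,\bar p_k)\in D$. For a tuple $\x=(x_1,\dots,x_r)$ with $r\geq0$, let $|\x|$ be the sum of the orders. A \emph{state} is a symmetric function $C_\x$ of such tuples with values in $\mathbb K((\lambda))[[Q]]$. If each $Z_\x$ is divisible by $Q^{|\x|}$, we can form the pairing
\[\langle Z,C\rangle=\sum_{r\geq0}\frac1{r!}\sum_{\x=(x_1,\dots,x_r)}Z_\x C_\x .\]

We need three states. Let $f=(f_1,\dots,f_l)$ be admissible. The first state records the relative invariants:
\[Z_\x(f)=\sum_\Sigma\lambda^{-\chi(\Sigma)}Q^{\deg\Sigma}\langle f\mid 1_\x\rangle_\Sigma .\]
The sum is over types with the contact orders of $\x$, divided as usual by permutations of identical unlabeled components. The class $1_\x$ restricts to $1$ at the fixed point of $D^r$ given by $\x$, and to $0$ at the others. The tangent weights of $D$ do not involve $t$, so $Z_\x(f)$ is polynomial.

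The second state, $B(f)$, is the part of $Z(f)$ which comes from fixed maps whose target is not expanded. It is a sum over possibly disconnected graphs with vertices at the $p_j$, inner edges, and legs labeled by $x_1,\dots,x_r$. Vertices and inner edges have the same factors as before, because $Y$ and $\PP$ agree near $L$. A leg $(j,k,n)$ covers the proper transform of $p_j\bar p_k$, and has flag weight $\omega=(\alpha_j+\alpha_k)/n$. On this line $T_Y(-\log D)$ is $\mathcal O^{m-1}\oplus\mathcal O(1)^m$. Reading off the weights of its sections on the cover gives the leg factor
\begin{equation}\label{R}
R_{jkn}=\frac1{n\,n!\,\omega^n\,\pi_j}\prod_{h\neq k}\prod_{s=0}^n\frac1{\alpha_j+\alpha_h-s\omega},
\qquad \pi_j=\prod_{h\neq j}(\alpha_j-\alpha_h).
\end{equation}

For the third state, lift $\theta_\iota$ to equivariant cohomology by taking
\[\delta(x,y)=\frac{\prod_h(x-\alpha_h)-\prod_h(y-\alpha_h)}{x-y},\]
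and letting $a$ and $b$ restrict to $\alpha_j$ and $-\alpha_k$ at $(p_j,\bar p_k)$. Define $C_\x$ to be the restriction of $\sum_\iota c_\iota\theta_\iota$ to the fixed point $\x$, where the sum is over all folds. The restriction of $\theta_\iota$ is $\prod_e\pi_{j_e}$ if $j_e=k_{\iota e}$ for all $e$, and is zero otherwise. In particular, $C$ does not depend on $t$.

\begin{claim}\label{bare}
$\langle B(f),C\rangle=\exp(F^\R+F^\C)$, where the marks are distributed among the factors of the exponential. In particular, $\langle B(f),C\rangle$ is polynomial.
\end{claim}

\begin{proof}
With $\omega=(\alpha_j+\alpha_k)/n$, we have
\[\alpha_j-\alpha_h-s\omega=-\bigl(\alpha_k+\alpha_h-(n-s)\omega\bigr).\]
Apply this to the $(m-1)(n+1)$ factors of $E(p_j,\bar p_k,n)$ which come from points $p''\in L$. Apply it also, with $k=j$, to the $(m-1)(n+1)/2$ factors of this form in $E^\R(j,n)$. We obtain
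\begin{align*}
-E(p_j,\bar p_k,n)&=(-1)^{m(n+1)}\,n\,\pi_j\pi_k\,R_{jkn}R_{kjn},\\
-iE^\R(j,n)&=i\,(-1)^{m(n+1)/2}\,\pi_j\,R_{jjn}.
\end{align*}
Compare with (\ref{theta}). In $\langle B(f),C\rangle$, two legs exchanged by $\iota$ have exactly the factor of a cross edge, and a fixed leg has exactly the factor of a cap. The flag weights and the powers of $\lambda$ and $Q$ also agree. Dividing by $r!$ forgets the ordering of the legs. So $\langle B(f),C\rangle$ is the sum of $w(\Gamma)$ over all half graphs whose components have positive degree. Now use Theorem \ref{GZ} and Claim \ref{doublet}.
\end{proof}

\subsection{Curves in the divisor do not contribute}

The states $Z(f)$ and $B(f)$ differ by the contributions of maps with components over $D$. These contributions are nonzero, but they cancel on pairing with $C$.

\begin{claim}\label{rubber}
$\langle Z(f),C\rangle=\langle B(f),C\rangle$ for all admissible $f$.
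\end{claim}

\begin{proof}
Apply relative localization \cite{GV} to the circle $t$, equivariantly in $\epsilon$. The insertions vanish on $D$, so no marked point lies in the expanded part of the target. Therefore
\[\langle Z(f),C'\rangle=\langle B(f),(1+K)C'\rangle\]
for every state $C'$, where the operator $K$ is independent of $f$. Its entries $K_{\x\mathbf y}$ are integrals over moduli stacks of rubber maps. The circle acts trivially on these stacks, so $t$ enters only through the factor $1/(-2t-\Psi)$ for smoothing the target, where $\Psi$ is a class independent of $t$. Hence $K=O(t^{-1})$.

A rubber map of class $\beta\in H_2(D)$ contributes to the coefficient of $Q^u\lambda^w$, where $u=(a+b)\cdot\beta$ and $-w$ is the Euler characteristic of its punctured domain. The normal bundle of $D$ has class $b-a$, so $|\x|$ and $|\mathbf y|$ differ by at most $u$. A component of class $0$ has at least two punctures, so $w\geq-2u$. If $u=0$, stability gives $w\geq1$. It follows that $\sum_s(-K)^s$ converges. Setting $\Delta=(1+K)^{-1}C-C$, we have
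\begin{equation}\label{Delta}
\Delta=O(t^{-1}),\qquad \langle Z(f),\Delta\rangle=\langle B(f),C\rangle-\langle Z(f),C\rangle .
\end{equation}
By Claim \ref{bare}, $\langle Z(f),\Delta\rangle$ is polynomial for every admissible $f$. We shall deduce that $\Delta=0$.

\emph{Leading terms of $Z$.} Consider a connected component with $\kappa=0$, genus $g$, and $\rho$ contact points of total order $n$. Its class is nonzero, so $\rho\geq1$. It carries the factor $Q^n\lambda^{2g-2+\rho}$. Suppose it has genus $0$ and no marks. Then its virtual dimension is $mn+2m-4+\rho$. For $\rho=1$ or $2$ this exceeds $\dim D^\rho=\rho(2m-2)$, because $m\geq2$ and $n\geq\rho$. So in these cases the equivariant pushforward of its virtual class to $D^\rho$ is zero.

Every unmarked component with $\kappa=0$ therefore has positive order in $\lambda$. With $l$ marks, the part of $Z(f)$ with $\kappa=0$ has order at least $-l$. The order $-l$ is attained only by $l$ components, each of genus $0$ with one mark and one contact point. Write $z_x(f_1)\in\C(\epsilon)[t]$ for the invariant of one such component, with contact label $x$ and insertion $f_1$.

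\emph{A triangular system.} For a label $y=(j,k,n)$, define the admissible insertion
\[f_y=[p_j]\prod_{\substack{1\leq h\leq m,\ 1\leq s\leq n\\(h,s)\neq(k,n)}}(\alpha_j+\alpha_h+s\psi).\]
We claim that
\begin{equation}\label{triangular}
z_y(f_y)=1/n,\qquad z_x(f_y)=0\quad\text{if }n_x\leq n\text{ and }x\neq y .
\end{equation}
Compute $z_x(f_y)$ by localization. Since $\kappa=0$, there are no inner edges, and the total contact order cannot decrease across any connected component of the rubber part. Each such component must then contain the unique contact point, so the rubber part is connected. As the genus is $0$, the marked vertex has just one leg. Its label $(j',h,s)$ has $s\leq n_x$. If $s=n_x$, stability excludes a rubber part, and the label is $x$.

At this vertex $\psi=-(\alpha_{j'}+\alpha_h)/s$. For $s\leq n$, the insertion $f_y$ therefore vanishes unless $(j',h,s)=y$. On the leg $y$, its value is
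\[\pi_j\,n!\,\omega^n\prod_{h\neq k}\prod_{s=0}^n(\alpha_j+\alpha_h-s\omega)=\frac1{nR_{jkn}} .\]
This proves (\ref{triangular}). So for any $N$, the matrix $(z_x(f_y))_{n_x,n_y\leq N}$ is invertible over $\C(\epsilon)[t]$.

\emph{Vanishing of $\Delta$.} Let $\Delta_\x^{u,w}\in\mathbb K$ be the coefficient of $Q^u\lambda^w$ in $\Delta_\x$. Suppose that some coefficient is nonzero. Among the nonzero ones, first minimize $|\x|+u$, and call the minimum $N$. Then minimize $w$, and call the minimum $w_0$. Let $l$ be the length of a tuple $\x$ attaining both.

Take $f=(f_{y_1},\dots,f_{y_l})$, and extract the coefficient of $Q^N\lambda^{w_0-l}$ from $\langle Z(f),\Delta\rangle$. A term of $Z_\x$ carries $Q^{|\x|+2\kappa}$, so by the choice of $N$ only $\kappa=0$ contributes. By the choice of $w_0$, only the leading terms found above contribute. The coefficient is therefore
\[\sum_{\substack{\x=(x_1,\dots,x_l)\\ |\x|\leq N}}z_{x_1}(f_{y_1})\cdots z_{x_l}(f_{y_l})\,\Delta_\x^{N-|\x|,\,w_0}.\]
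It lies in $\C(\epsilon)[t]$ for all $y_1,\dots,y_l$. Inverting the matrix in each of the $l$ variables shows that every $\Delta_\x^{N-|\x|,w_0}$ of length $l$ lies in $\C(\epsilon)[t]$. But it is also $O(t^{-1})$, so it is zero. This contradicts the choice of $l$. Thus $\Delta=0$, and the claim follows from (\ref{Delta}).
\end{proof}

\subsection{Gluing formula}

We now prove Theorem \ref{gluing}. By Claims \ref{bare} and \ref{rubber},
\[\langle Z(f),C\rangle=\exp(F^\R+F^\C).\]
Both sides have coefficients polynomial in $\alpha$, so we may set $\alpha=0$. Taking logarithms gives
\begin{equation}\label{log}
F^\R+F^\C=\sum_{(\Sigma,\iota)}\frac{c_\iota}{r!}\,\lambda^{-\chi(\Sigma)}Q^{\deg\Sigma}\langle f\mid\theta_\iota\rangle_\Sigma ,
\end{equation}
summed over those $(\Sigma,\iota)$ which become connected when each $e$ is joined to $\iota e$. It remains to show that the terms with disconnected double add up to $F^\C$.

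For such a term, a choice of one of the two components of the double splits $\Sigma$ as $\Sigma^+\sqcup\Sigma^-$, and $\iota$ matches the contact points of $\Sigma^+$ with those of $\Sigma^-$. These data also index the degeneration formula \cite{Li} for the deformation of $\PP$ to the normal cone of $\bar L$. The special fibre is two copies of $Y$, glued by the map exchanging the factors of $D$. The insertions $f_j$ specialize to the first copy, and the $f_j^\dagger$ to the second. Each matched pair $e\in\Sigma^+$, $e'\in\Sigma^-$ receives its contact order times the diagonal class $\delta(a_e,b_{e'})\delta(b_e,a_{e'})$.

Only the signs need to be compared. Suppose that $\Sigma^-$ has $l^-$ marks, and $\rho$ contact points of total order $n$.
\begin{itemize}
\item The sign of $c_\iota$ is $(-1)^{m(n+\rho)}$.
\item The class $\theta_\iota$ is $(-1)^{(m-1)\rho}$ times the product of diagonal classes, with $a$ and $b$ negated on $\Sigma^-$.
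\item The virtual dimension for $\Sigma^-$ is congruent to $mn+\rho+l^-$ modulo $2$. So negating $a$ and $b$ multiplies its invariant by $(-1)^{mn+\rho}\prod(-1)^{1+\deg f_j}$, the product being over its marks. Here we take the $f_j$ homogeneous.
\end{itemize}
The total sign is $\prod(-1)^{1+\deg f_j}$, which changes each $f_j$ on $\Sigma^-$ into $f_j^\dagger$. The two choices of splitting account for the factor $1/2$ in $F^\C$. Subtracting $F^\C$ from (\ref{log}) proves Theorem \ref{gluing}.\qed

\subsection{Correspondence formula}

Let $m=2$. The fan of $Y$ has rays
\[e_1,\quad e_2,\quad e_3,\quad e_4=-e_1-e_2-e_3,\quad e_1+e_2,\]
and the last ray corresponds to $D$. The other four toric divisors $D_1,\dots,D_4$ have classes $H-D$, $H-D$, $H$, $H$, so they are nef.

We apply Parker's correspondence formula relative to part of the toric boundary \cite[section 4.1]{P}. Fix a nonzero class $\beta$, and put $d_s=D_s\cdot\beta$. For connected curves with $l$ marks and $\rho$ contact points, the formula states that
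\begin{equation}\label{Parker}
\sum_g\lambda^{2g-2+l+\rho}\langle H^3,\dots,H^3\mid\theta\rangle_{g,\beta,\mu}=W\prod_{s=1}^4\frac{\lambda^{-d_s}}{d_s!}.
\end{equation}
Here $W$ counts general tropical curves through $l$ points, with $d_s$ labeled ends of derivative $e_s$, and with ends of derivative $\mu_e(1,1,0)$ constrained by $\theta$. The class $a_e$ prescribes $u_e$, and the class $b_e$ prescribes $v_e$. A curve is counted with weight $F_\gamma/|\Aut\gamma|$ times the absolute determinant of its constraints.

The formula is stated in \cite{P} under a convexity hypothesis, Assumption 4.2. For our fan, a cone containing one of $e_1,\dots,e_4$ meets the non-negative span of the remaining rays only inside the ray of $D$, so the hypothesis holds for open cones. In any case, its role in \cite[section 6.4]{P} is to ensure an inequality $n_i\geq0$, which we can check directly. Let $\tau$ be a cone with $e_s$ as a generator. Suppose that $\sum_{\nu}n_\nu\nu+\xi=0$, where $\nu$ runs over the generators of $\tau$, and $\xi$ is a non-negative combination of the $-\nu$ and of rays outside $\tau$. We need $n_{e_s}\geq0$. Since $D_s$ is nef, some linear function is $1$ on $e_s$, zero on the other generators of $\tau$, and non-positive on all remaining rays. It is non-positive on $\xi$, which gives the inequality.

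Now expand (\ref{theta3}) as
\[\theta_\iota=\sum_A(-1)^{|A|}\prod_{e\notin A}a_e\prod_{e\in A}b_{\iota e},\]
substitute into Theorem \ref{gluing}, and apply (\ref{Parker}) to each component of $\Sigma$. Summed over the components,
\[\sum_sd_s=2(2H-D)\cdot\sum_v\beta_v=2d .\]
So the tropical curves which occur are the half curves of degree $d$. The $d$ marks and these $2d$ ends produce the factor $\lambda^{-3d}$, and the factors $1/d_s!$ forget the labels on these ends. The term indexed by $A$ prescribes the value of $ev_{\iota,A}$. The result is $\lambda^{-3d}W^\R_d$, which proves Theorem \ref{correspondence}.\qed

\end{document}
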